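\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsfonts,amsthm,enumerate,url}
\numberwithin{equation}{section}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\rad}{rad}

\begin{document}
\title{The complete solution of a Diophantine equation\\ involving Euler's totient function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle \baselineskip 17pt

\begin{abstract}
Chen and Tian proved that the equation
$\phi\bigl(z\frac{x^m-y^m}{x-y}\bigr)=z\frac{x^n-y^n}{x-y}$
has only trivial solutions in positive integers with $z\le x-y$. We solve it with no restriction on $z$. For $x>y\ge 1$, the nontrivial solutions form exactly two families, which come from the primes of the forms $2^q-1$ and $(3^q-1)/2$. In particular, there are none with $x\ge 4$. We also find all solutions with $x>-y\ge 1$. The proof is elementary and needs no computer calculation.

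\medskip

{\noindent\bf 2020 MR Subject Classification:} 11A25, 11D61, 11B39
\end{abstract}

\section{Introduction}

Several classical questions about Euler's totient function $\phi$ concern the values of $N/\phi(N)$ which lie just above an integer. The best known is the question of Lehmer \cite{Lehmer} whether $\phi(N)$ can divide $N-1$ for a composite $N$. For results on it, see Pomerance \cite{Pomerance}, Cilleruelo and Luca \cite{CL}, and Burek and \.Zmija \cite{BZ}. A related question asks when $N$ and $\phi(N)$ belong to the same Lucas sequence. It was answered for the Fibonacci numbers by Luca and Nicolae \cite{LN}, for the Pell numbers by Faye and Luca \cite{FLPell}, and for the recurrences $u_k=Pu_{k-1}+u_{k-2}$ with $P\ge 3$ by Saunders \cite{Saunders}.

The subject of this paper is the equation
\begin{equation}\label{main}
\phi\left(z\frac{x^m-y^m}{x-y}\right)=z\frac{x^n-y^n}{x-y},
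\end{equation}
where $z,m,n$ are positive integers and $x,y$ are integers with $x>|y|\ge 1$. A solution is called \emph{trivial} if $z(x^m-y^m)/(x-y)=1$, so that \eqref{main} reads $\phi(1)=1$.

Luca \cite{Luca} obtained a finiteness theorem for repdigits in a fixed base, which applies to \eqref{main} when $x$ is fixed, $y=1$ and $z<x$. Faye, Luca and Tall \cite{FLT} settled the case $(x,y,z)=(5,1,4)$. Faye and Luca \cite{FL} showed that $x<e^{e^{8000}}$ in every nontrivial solution with $y=1$ and $z\in\{1,x-1\}$. Chen and Tian \cite{CT} introduced \eqref{main} for $y\ge 1$ and proved that it has no nontrivial solutions with
$$1\le z\le x-y.$$
The choices $z=x-y$ and $z=1$ give their two main theorems. For arbitrary $z$, they solved \eqref{main} when $\nu_2(x)\ne\nu_2(y)$, where $\nu_p$ denotes the $p$-adic valuation. Bai \cite{Bai} carried their method over to $y<0$. There the case of odd $n$ is solved for all $z$, while the case of odd $m$ and even $n$ is solved if $\nu_2(x)\ne\nu_2(y)$, or if $z\le x-y$ and $z\ne 2$.

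We remove all of these restrictions. In the following two theorems, $\alpha,\beta\ge 1$ and $u\ge 0$ are arbitrary integers.

\begin{theorem}\label{thm1}
The nontrivial solutions $(x,y,z,m,n)$ of \eqref{main} with $x>y\ge 1$ are exactly the following:
\begin{enumerate}
\item[\rm (i)] $(2,\,1,\,2^\alpha p^u,\,q,\,q-1)$, where $q$ and $p=2^q-1$ are primes;
\item[\rm (ii)] $(3,\,1,\,2^\alpha 3^\beta p^u,\,q,\,q-1)$, where $q$ and $p=(3^q-1)/2$ are primes.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm2}
The nontrivial solutions $(x,y,z,m,n)$ of \eqref{main} with $x>-y\ge 1$ are exactly the following:
\begin{enumerate}
\item[\rm (i)] $(2,\,-1,\,2^\alpha p^u,\,q,\,q-1)$, where $q$ and $p=(2^q+1)/3$ are odd primes;
\item[\rm (ii)] $(3,\,-1,\,2^\alpha 3^\beta p^u,\,q,\,q-1)$, where $q$ and $p=(3^q+1)/4$ are odd primes;
\item[\rm (iii)] $(2,\,-1,\,2^\alpha 3^u,\,3,\,1)$;
\item[\rm (iv)] $(c+2,\,-c,\,2^u,\,2,\,1)$ and $(c+3,\,-c,\,2^\alpha 3^u,\,2,\,1)$, where $c$ is a positive integer.
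\end{enumerate}
\end{theorem}

Both families in Theorem \ref{thm1} have $z>x-y$, so the results of \cite{CT} follow from it. In each theorem, family (ii) lies outside the ranges treated before. Its first members are $\phi(6\cdot 13)=6\cdot 4$ and $\phi(6\cdot 7)=6\cdot 2$, respectively. The other families were found in \cite{CT} and \cite{Bai}. The main assertion is that the lists are complete.

\section{Generalization and Reduction}\label{sec2}

The method of \cite{CT} bounds $N/\phi(N)$ from above, where $N$ is the argument of $\phi$ in \eqref{main}. It needs a restriction on $z$, because $z/\phi(z)$ is unbounded. We treat $N$ as a free variable and study the equation
\begin{equation}\label{ratio}
\frac{N}{\phi(N)}=\frac{x^m-\varepsilon y^m}{x^n-y^n},\qquad x>y\ge 1,\quad m>n\ge 1,\quad \varepsilon=\pm1,
\end{equation}
in positive integers $N,x,y,m,n$. Let $\rad(N)$ be the product of the distinct prime divisors of $N$.

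\begin{theorem}\label{thm3}
The equation \eqref{ratio} holds if and only if $x\in\{2,3\}$, $y=1$, $m=n+1$, the number $p=(x^m-\varepsilon)/(x-\varepsilon)$ is a prime, and
$$\rad(N)=\begin{cases}2p&\text{if } x=2,\\ 6p&\text{if } x=3.\end{cases}$$
\end{theorem}

Throughout the paper we write
$$d=\gcd(x,y),\quad x=da,\quad y=db,\quad X=x^{m-n},\quad R=\frac N{\phi(N)}=\prod_{p\mid N}\frac p{p-1}.$$
The letter $p$ denotes a prime, and the numerator of a rational number is taken in lowest terms. We shall reduce Theorem \ref{thm3} to the following statement.

\begin{theorem}\label{thm4}
If \eqref{ratio} holds and $a,b$ are both odd, then $X=3$ and $6\mid N$.
\end{theorem}

The reduction uses two simple facts. The first is the parity argument of \cite{CT}, stated for the ratio $R$.

\begin{lemma}\label{parity}
Let $N$ be any positive integer. If $\nu_2(R)\ge 0$, then $\rad(N)$ is $1$, $2$ or $2p$ with $p$ an odd prime, and so $R\le 3$. If $R$ is an integer, then $(R,\rad(N))$ is $(1,1)$, $(2,2)$ or $(3,6)$.
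\end{lemma}

\begin{proof}
The prime $2$ contributes $1$ to $\nu_2(R)$ if it divides $N$, and each odd prime divisor of $N$ contributes at most $-1$. This proves the first assertion. The second follows since $2p/(p-1)=2+2/(p-1)$.
\end{proof}

\begin{lemma}\label{close}
If \eqref{ratio} holds and $\theta=x/y$, then $0<1-X/R<2\theta^{-n}$.
\end{lemma}

\begin{proof}
We have $X/R=(1-\theta^{-n})/(1-\varepsilon\theta^{-m})$ and $0<\theta^{-m}<\theta^{-n}<1$. Hence
\[1>\frac XR>\frac{1-\theta^{-n}}{1+\theta^{-n}}>1-2\theta^{-n}.\qedhere\]
\end{proof}

\begin{proof}[Proof that Theorem \ref{thm4} implies Theorem \ref{thm3}]
When $y=1$ and $m=n+1$, the equation \eqref{ratio} takes the form
\begin{equation}\label{special}
R=x\,\frac{M}{M-1},\qquad M=\frac{x^m-\varepsilon}{x-\varepsilon}.
\end{equation}
So the conditions in Theorem \ref{thm3} are sufficient. Conversely, assume \eqref{ratio}. By Lemma \ref{close}, $R>X\ge 2$.

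{\bf Case 1:} $\nu_2(R)\ge 0$. By Lemma \ref{parity}, $\rad(N)=2p$ and $R=2p/(p-1)\le 3$ for an odd prime $p$. Thus $X=2$, that is, $x=2$, $y=1$ and $m=n+1$. Now \eqref{special} gives $M=p$.

{\bf Case 2:} $\nu_2(R)<0$. Since
\begin{equation}\label{reduced}
R=d^{m-n}\,\frac{a^m-\varepsilon b^m}{a^n-b^n},
\end{equation}
the coprime integers $a,b$ are both odd. By Theorem \ref{thm4}, $x=3$, $y=1$, $m=n+1$ and $6\mid N$. If $n$ were odd, we would have $\nu_2(3^n-1)=1$ and $\nu_2(R)\ge 0$. So $m$ is odd, and $M$ is an integer greater than $1$. By \eqref{special},
$$\prod_{p\mid N,\ p>3}\frac p{p-1}=\frac M{M-1}.$$
Any prime divisor $p$ of $M$ must occur in this product, and it satisfies $p/(p-1)\ge M/(M-1)$. Hence $M=p$, and the product has no other factor. That is, $\rad(N)=6p$.
\end{proof}

The proof of Theorem \ref{thm4} compares two doubly exponential estimates. Each odd prime divisor of $N$ forces one more factor $2$ into $a^n-b^n$. So $n$ is exponentially large in the number of these primes, and $R$ is extremely close to the integer $X$. On the other hand, a lemma of Nielsen \cite{Nielsen} limits how closely a product of factors $p/(p-1)$ can approach $X$ without being equal to it. Comparisons of this type occur in \cite{LN,CL,Saunders}, and Burek and \.Zmija \cite{BZ} combined Nielsen's lemma with such a count of factors $2$ for repunits. Here we apply the lemma after every initial segment of the product. This shows that the primes increase too quickly for the product to reach $X$.

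Section \ref{sec3} derives Theorems \ref{thm1} and \ref{thm2} from Theorem \ref{thm3}. Section \ref{sec4} contains the lemmas needed for Theorem \ref{thm4}, which is proved for $X\ge 7$ in Section \ref{sec5} and for $X\le 6$ in Section \ref{sec6}.

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}\label{sec3}

In this section $x>|y|\ge 1$. Put
$$U_k=\frac{x^k-y^k}{x-y},\qquad N=zU_m.$$
Then $1=U_1\le U_2<U_3<U_4<\cdots$. This is clear for $y>0$, and for $y<0$ it follows from $U_2=x+y$ and
\begin{equation}\label{rec}
U_{k+2}=(x+y)U_{k+1}+x|y|U_k.
\end{equation}
The equation \eqref{main} is equivalent to $R=U_m/U_n$. In a nontrivial solution we have $N>1$, so $R>1$ and $m>n$.

\begin{proof}[Proof of Theorem \ref{thm1}]
Apply Theorem \ref{thm3} with $\varepsilon=1$. We have a nontrivial solution if and only if $x\in\{2,3\}$, $y=1$, $m=n+1$, $U_m=p$ is a prime, and $\rad(zp)$ is $2p$ or $6p$ according as $x=2$ or $x=3$. Since $U_k\mid U_m$ for $k\mid m$, the primality of $U_m$ implies that of $m$. This gives (i) and (ii).
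\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
First let $n$ be even. Then $R=U_m/U_n$ is the equation \eqref{ratio} for the pair $(x,|y|)$ with $\varepsilon=(-1)^m$. Theorem \ref{thm3} requires $m=n+1$, so $m$ is odd and $\varepsilon=-1$. As in the previous proof, the solutions are exactly (i) and (ii).

Now let $n$ be odd. Put $u_k=(a^k-b^k)/(a-b)$, so that $U_k=d^{k-1}u_k$. The integer $u_n=a^{n-1}+a^{n-2}b+\cdots+b^{n-1}$ is odd, and hence $\nu_2(R)\ge 0$. By Lemma \ref{parity}, $R=2$ or $R=2p/(p-1)$ with $p$ an odd prime. In particular, $R\le 3$ and the numerator of $R$ is a prime. There are three cases.

{\bf Case 1:} $m\ge n+2$. By \eqref{rec}, $3U_n\ge U_m\ge U_{n+2}\ge 3U_n$. Equality forces $m=n+2$, $x|y|=2$ and $U_{n+1}=U_n$. So $(x,y,m,n)=(2,-1,3,1)$. By Lemma \ref{parity}, the equation then holds if and only if $\rad(3z)=6$. This is (iii).

{\bf Case 2:} $(m,n)=(2,1)$. The equation is $R=x+y$. By Lemma \ref{parity}, it holds if and only if $x+y=2$ and $\rad(2z)=2$, or $x+y=3$ and $\rad(3z)=6$. This is (iv).

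{\bf Case 3:} $m=n+1\ge 4$. From $u_m=au_n+b^n=bu_n+a^n$ we get $\gcd(u_m,u_n)=1$. So $u_m>1$ divides the numerator of $R=du_m/u_n$, and therefore $u_m$ is that prime. Its proper divisor $u_{m/2}$ must be $1$, which gives $m=4$ and $a+b=1$. With $k=a|b|\ge 2$ we have $u_3=k+1$ and $u_4=2k+1=p$. Thus $dp/(k+1)=R=p/k$, and $d=1+1/k$ is not an integer. So this case does not occur.
\end{proof}

\section{Preliminary Lemmas}\label{sec4}

We begin with Nielsen's lemma from the theory of odd perfect numbers. A proof is included for completeness.

\begin{lemma}[Nielsen \cite{Nielsen}]\label{nielsen}
Let $A,B,r$ be positive integers, and let $1<k_1<\cdots<k_r$ be integers such that
$$\prod_{i=1}^{r}\left(1-\frac1{k_i}\right)\le\frac AB<\prod_{i=1}^{r-1}\left(1-\frac1{k_i}\right).$$
Then $Ak_1\cdots k_r<(A+1)^{2^r}$.
\end{lemma}

\begin{proof}
We use induction on $r$. Put $l_i=(A+1)^{2^{i-1}}+1$ for $i<r$, and $l_r=(A+1)^{2^{r-1}}$. Then $Al_1\cdots l_j=(A+1)^{2^j}-1$ for $j<r$. It follows that
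$$Al_1\cdots l_r<(A+1)^{2^r},\qquad \prod_{i=1}^r\left(1-\frac1{l_i}\right)=\frac A{A+1}\ge\frac AB,$$
where we have used $A<B$.

Suppose that $k_1\cdots k_j\le l_1\cdots l_j$ for some $1\le j\le r$. If $j=r$, we are done. If $j<r$, apply the induction hypothesis to $k_{j+1},\dots,k_r$ with $A'=Ak_1\cdots k_j$ and $B'=B(k_1-1)\cdots(k_j-1)$. The result follows since $A'+1\le (A+1)^{2^j}$.

Otherwise, $\sum_{i\le j}\log(k_i/l_i)>0$ for all $1\le j\le r$. The function $\log(1-e^{-\xi})$ is concave for $\xi>0$, and its derivative at $\log k_i$ is $1/(k_i-1)$, which decreases with $i$. By partial summation,
$$\sum_{i=1}^r\log\frac{1-1/k_i}{1-1/l_i}\ge\sum_{i=1}^r\frac{\log(k_i/l_i)}{k_i-1}>0.$$
So $\prod_{i\le r}(1-1/k_i)>A/B$, contrary to the hypothesis.
\end{proof}

{\it For the rest of the paper we fix a counterexample to Theorem \ref{thm4}. Thus \eqref{ratio} holds, $a$ and $b$ are odd, and $6\nmid N$ if $X=3$. In particular, $X\ge x\ge a\ge b+2\ge 3$.}

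Let $p_1<\cdots<p_s$ be the odd prime divisors of $N$, and let $\delta=\gcd(N,2)$. For $0\le j\le s$ put
$$R_j=\delta\prod_{i=1}^j\frac{p_i}{p_i-1},\qquad v_j=\sum_{i=1}^j\nu_2(p_i-1),\qquad \frac{R_j}{X}=\frac{A_j}{B_j},$$
where $A_j$ and $B_j$ are coprime positive integers. The integers $v_j$ are strictly increasing. Since $\delta\mid p_1-1$, we have
\begin{equation}\label{div}
A_j\mid p_1\cdots p_j,\qquad A_k\mid A_jp_{j+1}\cdots p_k\qquad(1\le j\le k\le s).
\end{equation}
By Lemma \ref{close}, $R_0<X<R=R_s$. No $R_j$ is equal to $X$, for otherwise Lemma \ref{parity}, applied to $\delta p_1\cdots p_j$, would give $X=3$ and $6\mid N$. Hence there is an index $t$ with $1\le t\le s$ and
\begin{equation}\label{cross}
R_{t-1}<X<R_t.
\end{equation}
Finally, let $\theta=x/y$, $h=\max\{\nu_2(a-b),\nu_2(a+b)\}$ and
$$\lambda=\begin{cases}\frac14\log\frac53&\text{if } (x,y,X)=(5,3,5),\\[2pt] 2^{-h}\log\theta&\text{otherwise.}\end{cases}$$

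\begin{lemma}\label{last}
We have $\log(2A_t)>\lambda 2^{v_t}$.
\end{lemma}

\begin{proof}
One of $a\pm b$ is congruent to $2$ modulo $4$, so $\nu_2(a^2-b^2)=h+1$. If $n$ is odd, then $\nu_2(a^n-b^n)=\nu_2(a-b)\le h$. If $n$ is even, then
$$\nu_2(a^n-b^n)=\nu_2(a^2-b^2)+\nu_2(n/2)=h+\nu_2(n).$$
As $a^m-\varepsilon b^m$ is even, \eqref{reduced} gives $\nu_2(R)\ge 1-h-\nu_2(n)$ in both cases. But $\nu_2(R)=\nu_2(\delta)-v_s\le 1-v_s$. Therefore
\begin{equation}\label{nlarge}
n\ge 2^{\nu_2(n)}\ge 2^{v_s-h}.
\end{equation}
By \eqref{cross}, $A_t>B_t$. So Lemma \ref{close} yields
$$\frac1{A_t}\le 1-\frac{B_t}{A_t}=1-\frac X{R_t}\le 1-\frac XR<2\theta^{-n}.$$
Together with \eqref{nlarge}, this gives
\begin{equation}\label{At}
\log(2A_t)>n\log\theta\ge 2^{v_s-h}\log\theta,
\end{equation}
which proves the lemma unless $(x,y,X)=(5,3,5)$.

In the remaining case $h=3$, and we need an extra factor $2$. If $t<s$, then $v_s\ge v_t+1$, and \eqref{At} is enough. If $t=s$, then
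$$\frac{A_t}{B_t}=\frac{5^{n+1}-\varepsilon 3^{n+1}}{5^{n+1}-5\cdot 3^n}.$$
The two integers in the last fraction are prime to $3$ and differ by $3^n(5-3\varepsilon)$, so their greatest common divisor divides $5-3\varepsilon$. Hence
$$2A_t\ge 2\,\frac{5^{n+1}-\varepsilon 3^{n+1}}{5-3\varepsilon}>5^n>\theta^{2n},$$
and the lemma follows from \eqref{nlarge}.
\end{proof}

The next lemma extends this bound to every earlier index. It is the key step of the proof, since the resulting inequality depends neither on $n$ nor on the number of primes after $p_j$.

\begin{lemma}\label{key}
For $1\le j\le t$, we have $\log(2A_j+2)>\lambda 2^{v_j}$.
\end{lemma}

\begin{proof}
By Lemma \ref{last}, we may assume that $j<t$. By \eqref{cross},
$$\prod_{i=j+1}^t\left(1-\frac1{p_i}\right)=\frac{R_j}{R_t}<\frac{A_j}{B_j}<\frac{R_j}{R_{t-1}}=\prod_{i=j+1}^{t-1}\left(1-\frac1{p_i}\right).$$
So \eqref{div} and Lemma \ref{nielsen} give $A_t\le A_jp_{j+1}\cdots p_t<(A_j+1)^{2^{t-j}}$. Using Lemma \ref{last} and $v_t\ge v_j+t-j$, we obtain
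\[2^{t-j}\log(2A_j+2)>\log(2A_t)>\lambda 2^{v_t}\ge 2^{t-j}\lambda 2^{v_j}.\qedhere\]
\end{proof}

For a positive integer $w$, let
$$T_w=\{p_j: 1\le j\le t,\ v_j<w\},\qquad F_w=\prod_{p\in T_w}\frac p{p-1}.$$
Then $T_w$ is an initial segment of $p_1,\dots,p_t$, and
\begin{equation}\label{weight}
|T_w|\le\sum_{p\in T_w}\nu_2(p-1)\le w-1.
\end{equation}

\begin{lemma}\label{tail}
Suppose that $\log p_j\ge 4.8\cdot 1.6^{v_j-w}$ whenever $j\le t$ and $v_j\ge w$. Then $X<1.01\,\delta F_w$.
\end{lemma}

\begin{proof}
Let $j\le t$ and $v_j=w+i$ with $i\ge 0$. Then $\log p_j\ge 4.8+2.88i$, so $p_j>121\cdot 17^i$. Each $i$ occurs for at most one $j$. Hence
$$\log\frac{R_t}{\delta F_w}\le\sum_{j\le t,\ v_j\ge w}\frac1{p_j-1}<\frac1{120}\sum_{i=0}^\infty 17^{-i}<0.009<\log 1.01.$$
Since $X<R_t$, the lemma follows.
\end{proof}

\begin{lemma}\label{cut}
If $w\ge 4$ and $\lambda 2^w\ge 4.8w+1.1$, then $X<1.01\,\delta F_w$.
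\end{lemma}

\begin{proof}
Let $1\le j\le t$. By \eqref{div} and $j\le v_j$, we have $2A_j+2\le 3p_j^{v_j}$. Since $\log 3<1.1$, Lemma \ref{key} gives
$$\log p_j>f(v_j),\qquad\text{where}\quad f(v)=\frac{\lambda 2^v-1.1}{v}.$$
Now $f(w)\ge 4.8$, and $f(v+1)\ge\frac{2v}{v+1}f(v)\ge 1.6f(v)$ for $v\ge w$. So Lemma \ref{tail} applies.
\end{proof}

\section{Proof of Theorem \ref{thm4} for $X\ge 7$}\label{sec5}

We have $2^h\le a+b\le 2(X-1)$ and
$$\log\theta\ge 2\,\frac{\theta-1}{\theta+1}=2\,\frac{a-b}{a+b}\ge\frac4{a+b}.$$
Hence $\lambda\ge (X-1)^{-2}$. Let $c$ be the integer with
$$2^{c-1}<(X-1)^2\le 2^c.$$
Since $X\ge 7$, we have $c\ge 6$, and so $\lambda 2^{2c}\ge 2^c\ge 9.6c+1.1$. Thus Lemma \ref{cut} applies with $w=2c$. By \eqref{weight}, $T_{2c}$ has at most $2c-1$ elements. There are eleven odd primes below $41$, and $\prod_{p\le 37}p/(p-1)<6.73$, the prime $2$ being included. Therefore
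$$X<1.01\cdot 6.73\left(\frac{41}{40}\right)^{2c-12}<6.8\cdot 1.06^{c-6}.$$
For $c=6$ this contradicts $X\ge 7$. For $c\ge 7$ it gives $X<7.3\cdot 1.06^{c-7}$, whereas $X>2^{(c-1)/2}=8\cdot(\sqrt2)^{c-7}$. So there is no counterexample with $X\ge 7$.

\section{Proof of Theorem \ref{thm4} for $X\le 6$}\label{sec6}

Now let $X\le 6$. Since $x\ge 3$, we have $m=n+1$ and $X=x$. As $a$ and $b$ are odd,
$$(x,y)\in\{(5,1),\ (6,2),\ (3,1),\ (5,3)\}.$$
For the first three pairs, $h=2$ and $\lambda\ge\frac14\log 3$. Then $2^7\lambda>35$, and we take $w=7$. For $(5,3)$ we have $\lambda>1/8$, and we take $w=9$. In each case Lemma \ref{cut} applies. By \eqref{weight},
$$F_7\le\prod_{3\le p\le 17}\frac p{p-1}<2.8,\qquad F_9\le\prod_{3\le p\le 23}\frac p{p-1}<3.1.$$
So $1.01F_w<X$ in each case. It follows that $\delta=2$, that is, $N$ is even, and
\begin{equation}\label{small}
X<2.02F_w.
\end{equation}
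To bound $F_w$ more precisely we use a parameter $\rho>1$. By \eqref{weight},
\begin{equation}\label{rho}
F_w\le\rho^{w-1}\prod_{p\in T_w}g(p),\qquad\text{where}\quad g(p)=\frac p{p-1}\,\rho^{-\nu_2(p-1)}.
\end{equation}

\subsection{$(x,y)=(5,1)$ or $(6,2)$}

Take $\rho=19/18$. Then $g(3)>g(5)>g(7)>g(11)>1$, and $g(p)\le 1$ for $p\ge 13$. If one of $3,5,7,11$ is not in $T_7$, then
$$F_7\le\rho^6g(3)g(5)g(7)=\frac{35}{16}\left(\frac{19}{18}\right)^2<2.44,$$
and \eqref{small} gives $X<5$, which is false. So $t\ge 4$ and $(p_1,p_2,p_3,p_4)=(3,5,7,11)$. Then $R_4=77/16$, $A_4=77$ and $v_4=5$. Lemma \ref{key} gives $\log 156>32\lambda>8$, a contradiction.

\subsection{$(x,y)=(3,1)$}

Here $X=3$ and $N$ is even, so $3\nmid N$ by our standing assumption. By \eqref{ratio}, $\nu_3(R)=0$. Hence every $p_j$ is congruent to $2$ modulo $3$.

Take $\rho=47/46$. Then $g(p)\le 1$ for $p\ge 47$, and also for $p=17,29,41$. So the only odd primes $p\equiv 2\pmod 3$ with $g(p)>1$ are $5$, $11$ and $23$, and
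\begin{equation}\label{gvalues}
g(5)>g(11)>1.07>g(23)>1.
\end{equation}
If one of $5,11,23$ is not in $T_7$, then
$$F_7\le\rho^6g(5)g(11)=\frac{11}{8}\left(\frac{47}{46}\right)^3<1.47,$$
and \eqref{small} gives $X<3$, which is false. So $5,11,23\in T_7$, and then $17\notin T_7$ by \eqref{weight}. Thus $t\ge 3$ and $(p_1,p_2,p_3)=(5,11,23)$. Then $R_3=23/8$, $A_3=23$ and $v_3=4$. Lemma \ref{key} gives $\log 48>16\lambda=\log 81$, a contradiction.

\subsection{$(x,y)=(5,3)$}

Again $\nu_3(R)=0$ by \eqref{ratio}. Hence at most one $p_j$ is congruent to $1$ modulo $3$.

We keep $\rho=47/46$. In addition to \eqref{gvalues}, we have $g(3)>g(7)>1.14$, and $g(p)<1.04$ for all $p\ge 13$. So the right side of \eqref{rho}, with $w=9$, is at most
$$G=\rho^8g(3)g(5)g(7)g(11)g(23)=\frac{161}{64}\left(\frac{47}{46}\right)^2<2.63.$$
If one of $3,5,11$ is not in $T_9$, then $F_9\le G/1.07$. If $7\notin T_9$, then $F_9\le 1.04\,G/1.14<G/1.07$. In either case \eqref{small} gives $X<2.02\cdot 2.63/1.07<5$, which is false. Therefore $(p_1,p_2,p_3,p_4)=(3,5,7,11)$. So $R_4=77/16<X$, $A_4=77$, $v_4=5$ and $t\ge 5$.

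For $5\le j\le t$, \eqref{div} gives $2A_j+2\le 156p_j^{j-4}\le 156p_j^{v_j-5}$. Since $\lambda>1/8$ and $\log 156<5.1$, Lemma \ref{key} yields
$$\log p_j>f_1(v_j),\qquad\text{where}\quad f_1(v)=\frac{2^{v-3}-5.1}{v-5}.$$
We have $f_1(7)>5$, $f_1(8)>8$, $f_1(9)>14$, and $f_1(v+1)\ge\frac{2(v-5)}{v-4}f_1(v)\ge 1.6f_1(v)$ for $v\ge 9$. So Lemma \ref{tail} applies with $w=7$, and $5<2.02F_7$.

The primes $3,5,7,11$ contribute $77/32$ to $F_7$, and $2.02\cdot 77/32<4.861$. Hence $p_5\in T_7$, which means that $v_5=6$ and $T_7=\{3,5,7,11,p_5\}$. Moreover,
$$\frac{p_5}{p_5-1}>\frac5{4.861}>\frac{37}{36},$$
so $11<p_5<37$. We have $p_5\equiv 3\pmod 4$ because $v_5=6$, and $p_5\equiv 2\pmod 3$ because $p_3=7$. Thus $p_5=23$, $R_5=161/32$ and $A_5=161$. Lemma \ref{key} gives $\log 324>64\lambda>8$, a contradiction.

This proves Theorem \ref{thm4}, and with it Theorems \ref{thm3}, \ref{thm1} and \ref{thm2}.

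\end{document}
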